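# Type 1,1-Operators and Quasiconformal Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** All isomorphisms between algebras of pseudo-differential operators of type 1,1 are determined, on closed manifolds and on $\mathbb R^n$, for $n\ge2$. The self-adjoint subclasses of order zero on two closed manifolds are isomorphic if and only if the manifolds are quasiconformally homeomorphic. The order preserving isomorphisms of the full calculus correspond to bi-Lipschitz maps. For the Banach algebra generated by all type 1,1-operators of order zero on a Lizorkin–Triebel space of positive smoothness, the outer automorphism group is the quasiconformal group. On a Besov space with $p\ne q$ it is the bi-Lipschitz group. The proofs combine Littlewood–Paley analysis with coarse geometry.

## 1. Introduction

Operators of type 1,1 fall outside the usual pseudo-differential calculus, as Ching's example [12] showed. They became important through the linearisation of non-linear problems by Bony [5] and Meyer [28]. Bourdaud [6] and Hörmander [20, 21] then isolated the self-adjoint subclass, which is an algebra. Continuity in Besov and Lizorkin–Triebel spaces has been studied extensively, in particular by Johnsen [24] and Park [31]; the former is the starting point here.

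Much less is known about the calculus as a whole. For classical operators, Duistermaat and Singer [14] proved that the order preserving isomorphisms are conjugations by Fourier integral operators; see also [27]. So the classical calculus encodes the symplectic geometry of the cotangent bundle. For type 1,1 the cotangent directions are lost, since the operators are pseudo-local but can change wavefront sets [30, 23].

The symbols in question, of order $d\in\mathbb R$, are those satisfying
$$|D_\eta^\alpha D_x^\beta a(x,\eta)|\le C_{\alpha,\beta}(1+|\eta|)^{d-|\alpha|+|\beta|}. \tag{1.1}$$
Let $\Psi^d(M)$ be the corresponding class of operators on a closed manifold $M$, and $\tilde\Psi^d(M)$ its self-adjoint subclass.

The question of this paper is which geometry the type 1,1 calculus encodes, and under which changes of variables it is invariant. The answer is that
$$\tilde\Psi^0(M)\cong\tilde\Psi^0(M')\iff M\text{ and }M'\text{ are quasiconformally homeomorphic}. \tag{1.2}$$
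The left-hand side refers to abstract complex algebras, with no continuity assumed. Theorem 5.2 describes every isomorphism. It also shows that the order preserving isomorphisms of $\bigcup_d\tilde\Psi^d$ are the ones arising from bi-Lipschitz maps.

There is a counterpart in the $L_p$-theory which covers all of $\Psi^0$. For $E=B^s_{p,q}(M)$ or $F^s_{p,q}(M)$ with $s>0$ and $1\le p,q<\infty$, the norm closure $\mathfrak A(E)$ of $\Psi^0(M)$ on $E$ is an algebra. Theorem 5.4 classifies these algebras and gives their outer automorphism groups:
$$\operatorname{Out}\mathfrak A(F^s_{p,q}(M))\cong\operatorname{QC}(M),\qquad \operatorname{Out}\mathfrak A(B^s_{p,q}(M))\cong\operatorname{BL}(M)\quad(p\ne q). \tag{1.3}$$
Here QC and BL are the groups of quasiconformal and bi-Lipschitz homeomorphisms. For $F^{n/p}_{p,q}$ with $p>n$, the automorphisms are, up to inner ones, actual quasiconformal changes of variables (Theorem 5.6).

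Consequently, in dimensions other than 4 the type 1,1 calculus is a complete invariant of the topological manifold. In dimension 4 it distinguishes some homeomorphic smooth manifolds (Corollary 5.5).

The proofs represent the operators by matrices indexed by a net in a hyperbolic space with boundary $M$. On $\mathbb R^n$ this picture goes back to Lemarié and Meyer; see [29]. Isomorphisms are then analysed by methods from the rigidity theory of Roe algebras [33, 8, 3]. Earlier work is credited in more detail where it is used, and in Remark 5.8.

Section 2 fixes the operator classes and recalls facts on quasiconformal maps. Section 3 contains the Littlewood–Paley analysis, and Section 4 the geometry of the index set. The main results are in Section 5, which ends with the Euclidean case.

## 2. Preliminaries on type 1,1-operators

Until Section 5.4, $M$ and $M'$ are closed, connected Riemannian manifolds of dimension at least 2, scaled to have diameter 1. Put $n=\dim M$ and $L=1-\Delta$. Distance and volume are written $|x-y|$ and $|G|$. Objects belonging to $M'$ carry a prime. The letters $c,C$ denote positive constants, and $f\approx g$ means $cg\le f\le Cg$.

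### 2.1. The operators and their algebras

A continuous operator $A$ on $C^\infty(M)$ belongs to $\Psi^d(M)$ if its kernel is smooth off the diagonal and, for all cut-off functions $\chi,\chi_1$ in a common chart, $\chi_1A\chi=a(x,D)$ with $a$ as in (1.1). It belongs to $\tilde\Psi^d(M)$ if it also has a formal adjoint in $\Psi^d(M)$. An isomorphism between the algebras $\tilde\Psi^\infty=\bigcup_d\tilde\Psi^d$ of two manifolds is *order preserving* if it maps $\tilde\Psi^d(M)$ onto $\tilde\Psi^d(M')$ for every $d$.

Throughout, $E$ is one of the spaces $B^s_{p,q}(M)$, $F^s_{p,q}(M)$ with $s\in\mathbb R$ and $1\le p,q<\infty$. It is of *Besov type* if $E=B^s_{p,q}$ with $p\ne q$, and of *Lizorkin–Triebel type* otherwise. The latter includes the Sobolev spaces $H^s_p=F^s_{p,2}$, $1<p<\infty$.

**Definition 2.1.** $\mathfrak A(E)$ is the closure of $\tilde\Psi^0(M)$ in the bounded operators on $E$.

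For $s>0$ this is also the closure of $\Psi^0(M)$, by Lemma 3.3 below. On $\mathbb R^n$ the continuous extensions to $E$ used here agree with the operators defined by vanishing frequency modulation, by the results of [24].

### 2.2. Quasiconformal maps

A homeomorphism $\kappa\colon M\to M'$ is quasiconformal if and only if, for some $\alpha\in\,]0,1]$ and all distinct $x,y,z$,
$$\frac{|\kappa x-\kappa y|}{|\kappa x-\kappa z|}\le C\max(t^\alpha,t^{1/\alpha}),\qquad t=\frac{|x-y|}{|x-z|}. \tag{2.1}$$
Inverses and composites of such maps are quasiconformal. The maps preserve null sets, and $|\kappa G|=\int_GJ_\kappa$ for the Jacobian $J_\kappa\ge0$. By Gehring's theorem [17] there is $\delta>0$ such that, for all balls $B$ and measurable $G\subset B$,
$$|G|\le\delta|B|\implies|\kappa G|\le\tfrac12|\kappa B|. \tag{2.2}$$
These facts also hold on $\mathbb R^n$, $n\ge2$; see [18, 19].

## 3. Littlewood–Paley analysis

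### 3.1. Bumps and molecules

Points of $\hat M=M\times\,]0,1]$ are written $\lambda=(x_\lambda,r_\lambda)$. Set
$$[\lambda,\mu]=\frac{(\max(r_\lambda,r_\mu)+|x_\lambda-x_\mu|)^2}{r_\lambda r_\mu},\qquad \omega_\lambda(y)=1+\frac{|y-x_\lambda|}{r_\lambda}.$$
Then $\rho(\lambda,\mu)=\log[\lambda,\mu]$ is a metric, that of the hyperbolic cone in [4]. One has
$$\omega_\lambda(y)\le[\lambda,\mu]\,\omega_\mu(y),\qquad \omega_\lambda(y)^2=[\lambda,(y,r_\lambda)]. \tag{3.1}$$

A function $f$ is a *bump at* $\lambda$ if $|\nabla^kf|\le C_{k,N}\,r_\lambda^{-n/2-k}\omega_\lambda^{-N}$ for all $k,N$. It is a *molecule* if $(r_\lambda^2L)^{-m}f$ is a bump for every $m\ge0$. For families, the constants are always required to be uniform.

If $f,g$ are bumps at $\lambda,\mu$ with $r_\mu\le r_\lambda$, their size estimates give
$$|\langle f,g\rangle|\le C_N(r_\mu/r_\lambda)^{n/2}\omega_\lambda(x_\mu)^{-N}. \tag{3.2}$$
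If $g$ is a molecule, moving $(r_\mu^2L)^m$ onto $f$ improves this to
$$|\langle f,g\rangle|\le C_N[\lambda,\mu]^{-N}. \tag{3.3}$$

For $\phi\in C_0^\infty(\mathbb R)$ and $h>0$, the kernel $k_h$ of $\phi(h^2L)$ satisfies
$$|\nabla_x^kk_h(x,y)|\le C_{k,N}h^{-n-k}(1+|x-y|/h)^{-N}. \tag{3.4}$$
This is a standard consequence of the semiclassical functional calculus [10, Sect. 2].

### 3.2. An orthonormal basis

The next result is only a tool. Its proof follows the spline wavelet scheme used in [2], together with an inversion lemma of the kind found in [22].

**Proposition 3.1.** *There are $b\ge100$ and a set $X=\bigcup_{j\ge0}X_j$, with $X_j\subset M\times\{b^{-j}\}$, having the following properties.*

(i) *The base points of $X_j$ are $b^{-j}$-separated, and every ball of radius $4b^{-j}$ contains one of them.*

(ii) *$L_2(M)$ has an orthonormal basis of molecules $(\psi_\lambda)_{\lambda\in X}$, and $\int\psi_\lambda=0$ unless $r_\lambda\approx1$.*

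*Proof.* Let $r\le1$ and let $Z$ be a maximal $r$-separated subset of $M$. All estimates below are uniform in $r$. Call a kernel *localised* if it satisfies (3.4) with $h=r$, and a matrix on $Z$ localised if its entries are $O((1+|z-z'|/r)^{-N})$ for all $N$.

*Step 1: inversion.* Let $K$ be localised and $\ell=|\cdot-z|/r$. The iterated commutators $\operatorname{ad}_\ell^kK$ are bounded on $C(M)$, respectively on $\ell_2(Z)$ and $\ell_\infty(Z)$. If $1-K$ has a bounded inverse on one of these spaces, the inverse has the same property, because
$$\operatorname{ad}_\ell(1-K)^{-1}=(1-K)^{-1}(\operatorname{ad}_\ell K)(1-K)^{-1}.$$
The inverse therefore sends bounded functions supported in $B(z,2r)$ to functions that are $O((1+\ell)^{-N})$.

Thus bounded inverses of localised matrices are localised. By Cauchy's formula, so is $G^{-1/2}$ when $G$ is the Gram matrix of a Riesz sequence of bumps at points $(z,r)$. Such a sequence can hence be orthonormalised within the bumps.

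*Step 2: interpolation.* Let $\mathcal E(t)$ be the span of the eigenfunctions of $L$ with eigenvalues at most $t^2$. Fix $\phi\in C_0^\infty(\,]-4,4[\,)$ equal to 1 on $[-1,1]$. Take a partition of unity $(\theta_z)_{z\in Z}$ with $\theta_z(z')=\delta_{zz'}$, $\operatorname{supp}\theta_z\subset B(z,2r)$ and $|\nabla^k\theta_z|\le C_kr^{-k}$. Put $\Theta c=\sum c_z\theta_z$ and $\mathcal Rf=f|_Z$, so that $\mathcal R\Theta=1$.

The operator $K=(1-\Theta\mathcal R)\phi(\varepsilon^{-2}r^2L)$ has norm $O(\varepsilon)$ on $C(M)$, by (3.4) with $k=1$. Fix $\varepsilon$ so that this norm is at most $1/2$, and put $I_0=(1-K)^{-1}\Theta$. Since $\mathcal RK=0$, one has $\mathcal RI_0=1$. For $f\in\mathcal E(\varepsilon/r)$ one has $(1-K)f=\Theta\mathcal Rf$, so $I_0\mathcal Rf=f$. If $1_z$ is the unit vector at $z$, then $r^{-n/2}I_01_z$ is a bump, by Step 1 and the equation $I_01_z=\theta_z+KI_01_z$.

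Next let $P=\phi(\delta^2r^2L)$, where $\delta\le1$. A dyadic decomposition of $1-\phi$ and (3.4) give $\|(1-P)f\|_\infty\le C\delta^2r^2\|Lf\|_\infty$. For a fixed small $\delta$ it follows that $\|\mathcal RPI_0-1\|\le1/2$ on $\ell_\infty(Z)$. Then $I=PI_0(\mathcal RPI_0)^{-1}$ satisfies
$$\mathcal RI=1,\qquad \mathcal E(\varepsilon/r)\subset\operatorname{ran}I\subset\mathcal E(2/(\delta r)). \tag{3.5}$$
For the first inclusion, note that $\mathcal RPI_0\mathcal Rf=\mathcal Rf$ when $f\in\mathcal E(\varepsilon/r)$.

The functions $r^{-n/2}I1_z$ are bumps by Step 1. On $\operatorname{ran}I$ one has $\|f\|_2^2\approx r^n\sum_z|f(z)|^2$, by Schur's test applied to $f=I\mathcal Rf$ and to $f=\phi(\delta^2r^2L/4)f$. So these bumps form a Riesz basis of $\operatorname{ran}I$.

*Step 3: the basis.* Take $b\ge\max(100,2/(\delta\varepsilon))$ and nested maximal $b^{-j}$-separated sets $Z_j$, with $Z_{-1}=\emptyset$. Write $I_j,\mathcal R_j$ for the corresponding maps. By (3.5), the spaces $V_j=\operatorname{ran}I_j$ increase and have dense union. By Step 1, the orthogonal projection $\Pi_j$ onto $V_j$ has a localised kernel.

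Let $j\ge1$. If $f\in V_j$ vanishes on $Z_{j-1}$, then
$$f=(1-I_{j-1}\mathcal R_{j-1})(1-\Pi_{j-1})f,\qquad\text{so}\quad\|f\|_2\le C\|(1-\Pi_{j-1})f\|_2 .$$
Hence the bumps $b^{jn/2}(1-\Pi_{j-1})I_j1_z$, $z\in Z_j\setminus Z_{j-1}$, form a Riesz sequence. By a dimension count they span $V_j\ominus V_{j-1}$. Orthonormalise them, do the same in $V_0$, and put $X_j=(Z_j\setminus Z_{j-1})\times\{b^{-j}\}$.

On $V_j\ominus V_{j-1}$ one has $\varepsilon b^{j-1}<\sqrt L\le2b^j/\delta$, so (3.4) gives (ii). For (i) with $j\ge1$, a ball of radius $4b^{-j}$ contains two points of $Z_j$, and at most one point of $Z_{j-1}$. The case $j=0$ is clear. ∎

Summing level by level gives
$$\sup_{\lambda\in\hat M}\sum_{\mu\in X}[\lambda,\mu]^{-N}<\infty\qquad(N>n). \tag{3.6}$$
In particular, $\rho$-balls of a fixed radius contain boundedly many points of $X$. Fix $o\in X_0$. By (3.3), the basis identifies $C^\infty(M)$ topologically with the sequences that are $O([\lambda,o]^{-N})$ for all $N$.

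### 3.3. Type 1,1-operators as matrices

Write $A_{\mu\lambda}=\langle A\psi_\lambda,\psi_\mu\rangle$.

**Proposition 3.2.** *A continuous operator $A$ on $C^\infty(M)$ is in $\Psi^d(M)$ if and only if the functions $r_\lambda^dA\psi_\lambda$ form a family of bumps. The class $\tilde\Psi^d(M)$ consists of all matrices such that*
$$|A_{\mu\lambda}|\le C_N\,r_\lambda^{-d}[\lambda,\mu]^{-N}\quad\text{for all }N. \tag{3.7}$$

*Proof.* Work in a chart with a real cut-off function $\chi$, into which the volume density is absorbed when needed. Write $r=r_\lambda$. If $x_\lambda$ lies outside a fixed neighbourhood of $\operatorname{supp}\chi$, then $\chi\psi_\lambda$ is $O(r^N)$ in $C^\infty$ for all $N$. The same holds for any smoothing operator applied to $\psi_\lambda$. Such terms are harmless below.

For the other $\lambda$, put $g_\lambda(\eta)=e^{ix_\lambda\cdot\eta}\mathcal F(\chi\psi_\lambda)(\eta)$ and $m_r(\eta)=\min(r\langle\eta\rangle,(r\langle\eta\rangle)^{-1})$, where $\langle\eta\rangle=1+|\eta|$. Then
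$$|D^\alpha g_\lambda(\eta)|\le C_{\alpha,N}\,r^{n/2+|\alpha|}m_r(\eta)^N. \tag{3.8}$$
For $r\langle\eta\rangle\ge1$ this follows from the bump estimates. For $r\langle\eta\rangle\le1$, move $(r^2L)^k$ from the molecule onto $\chi(y)(y-x_\lambda)^\alpha e^{-i(y-x_\lambda)\cdot\eta}$. This gains $(r\langle\eta\rangle)^{2k-|\alpha|}$.

If $\chi_1A\chi=a(y,D)$ with $a$ as in (1.1), then
$$\chi_1A\chi\psi_\lambda(y)=(2\pi)^{-n}\int e^{i(y-x_\lambda)\cdot\eta}a(y,\eta)g_\lambda(\eta)\,d\eta .$$
Differentiate in $y$ and integrate by parts in $\eta$. All powers of $r\langle\eta\rangle$ are absorbed by $m_r^N$, and $\int m_r^N\,d\eta\le Cr^{-n}$. So $r^dA\psi_\lambda$ is a bump.

Conversely, suppose these functions are bumps. The kernel $\sum_\lambda A\psi_\lambda(y)\overline{\psi_\lambda(z)}$ converges in $C^\infty$ off the diagonal. Modulo $S^{-\infty}$, the symbol of $\chi_1A\chi$ is
$$\sum_\lambda\chi_1(y)A\psi_\lambda(y)\,e^{-i(y-x_\lambda)\cdot\eta}\,\overline{g_\lambda(\eta)} .$$
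By (3.8), $D_\eta^\alpha D_y^\beta$ of a term is at most $Cr^{-d+|\alpha|-|\beta|}\omega_\lambda(y)^{-N}m_r(\eta)^N$. Summation within each level and then over the levels gives (1.1).

If $A\in\tilde\Psi^d$, then (3.7) follows from (3.3), applied to $A\psi_\lambda$ when $r_\mu\le r_\lambda$ and to $A^*\psi_\mu$ otherwise. For the converse, (3.1) shows that $\psi_\mu$ is a bump at $\lambda$ with constants growing polynomially in $[\lambda,\mu]$. Hence (3.7) and (3.6) imply that $r_\lambda^dA\psi_\lambda$ and $r_\lambda^dA^*\psi_\lambda$ are bumps. ∎

By (3.6), $\tilde\Psi^d\tilde\Psi^{d'}\subset\tilde\Psi^{d+d'}$. The best constants in (3.7) make $\tilde\Psi^0(M)$ a Fréchet algebra.

### 3.4. Function spaces

Put $B_\lambda=B(x_\lambda,r_\lambda)$ and $e_\lambda=r_\lambda^{s+n/2-n/p}\psi_\lambda$. The following three facts are standard.

(F1) The $e_\lambda$ form an unconditional basis of $E$. For $u=\sum c_\lambda e_\lambda$, the norms of $B^s_{p,q}$ and $F^s_{p,q}$ are equivalent to, respectively,
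$$\Big(\sum_j\Big(\sum_{\lambda\in X_j}|c_\lambda|^p\Big)^{q/p}\Big)^{1/q},\qquad \Big\|\Big(\sum_\lambda|c_\lambda|^q|B_\lambda|^{-q/p}1_{B_\lambda}\Big)^{1/q}\Big\|_{L_p}.$$
These are used as the norms from now on.

(F2) In the second norm, $1_{B_\lambda}$ may be replaced by $1_{G_\lambda}$ whenever $G_\lambda\subset B(x_\lambda,Cr_\lambda)$ and $|G_\lambda|\ge c|B_\lambda|$.

(F3) A matrix is bounded on $E$, with norm at most $C_\varepsilon C_0$, if for some $\varepsilon>0$
$$|A_{\mu\lambda}|\le C_0(r_\mu/r_\lambda)^s[\lambda,\mu]^{-n/2-\varepsilon}. \tag{3.9}$$

For Lizorkin–Triebel spaces, (F2) and (F3) are Proposition 2.7 and Theorem 3.3 of Frazier and Jawerth [16]; see also Section 12 there. Their proofs use the Fefferman–Stein inequality and apply on $M$. For Besov spaces (F3) is Schur's test. Finally, (F1) is known for Meyer's basis of $\mathbb R^n$. It carries over by (F3), since in a chart the matrix between that basis and the $\chi\psi_\lambda$ satisfies (3.3).

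A *band matrix of width* $R$ has bounded entries which vanish for $\rho(\lambda,\mu)>R$. This notion is the same for the bases $(\psi_\lambda)$ and $(e_\lambda)$.

**Lemma 3.3.** *$\mathfrak A(E)$ is the closure of the band matrices, and it contains every matrix satisfying (3.9). For $s>0$ it contains $\Psi^0(M)$.*

*Proof.* The part of a matrix (3.9) where $\rho>R$ has norm $O(e^{-\varepsilon R/2})$, by (F3) with $\varepsilon/2$. Together with (3.7) this gives the first two claims. If $A\in\Psi^0$ and $s>0$, Proposition 3.2, (3.2) and (3.3) give (3.9) with $\varepsilon=s$. ∎

## 4. The geometry of the index set

Two maps into $\hat M$ are *close* if the $\rho$-distance between their values is bounded. A *coarse equivalence* is a map $\gamma\colon\hat M\to\hat M'$ for which there is $\gamma'\colon\hat M'\to\hat M$ such that:

- both maps send pairs at bounded distance to pairs at bounded distance;
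- $\gamma'\gamma$ and $\gamma\gamma'$ are close to the identities.

Every point of $\hat M$ is at bounded distance from $X$, so maps $X\to X'$ can be used instead.

Any $\lambda,\mu$ are joined by a chain of at most $C\rho(\lambda,\mu)+C$ bounded steps. Indeed, go up to the height $\min(1,\max(r_\lambda,r_\mu)+|x_\lambda-x_\mu|)$ by doublings, cross over, and go down. Hence a coarse equivalence satisfies
$$c[\lambda,\mu]^c\le[\gamma\lambda,\gamma\mu]\le C[\lambda,\mu]^C. \tag{4.1}$$

For a quasiconformal $\kappa\colon M\to M'$ put
$$\hat\kappa(x,r)=(\kappa x,\tau(x,r)),\qquad \tau(x,r)=\max_{|y-x|\le r}|\kappa y-\kappa x|.$$
By (2.1),
$$\tau(x,r)\approx|\kappa y-\kappa x|\ \text{ if }|y-x|\approx r,\qquad \tau(x,r)\le C(r/r_1)^\alpha\tau(x,r_1)\ \text{ if }r\le r_1. \tag{4.2}$$

Parts (a) and (b) below are versions of results of Paulin [32] and Bonk and Schramm [4], and (c) is a case of Whyte's theorem [36]. Direct proofs are short.

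**Proposition 4.1.**

(a) *$\hat\kappa$ is a coarse equivalence, and $\hat\kappa_2\hat\kappa_1$ is close to $\widehat{\kappa_2\kappa_1}$.*

(b) *Each coarse equivalence $\gamma$ is close to $\hat\kappa$ for exactly one quasiconformal $\kappa$. This $\kappa$ is bi-Lipschitz if and only if $r_{\gamma\lambda}\approx r_\lambda$.*

(c) *Each coarse equivalence is close to a bijection $\pi\colon X\to X'$.*

*Proof.* If $\rho(\lambda,\mu)$ is bounded, (2.1) gives $\tau(\lambda)\approx\tau(\mu)$ and $|\kappa x_\lambda-\kappa x_\mu|\le C\tau(\lambda)$. The composition rule follows from (4.2). It shows that $\widehat{\kappa^{-1}}$ is a coarse inverse, which proves (a).

For (b), fix $x$ and write $\gamma(x,2^{-j})=(y_j,t_j)$, $j\ge0$. Then $t_{j+1}\approx t_j$ and $|y_{j+1}-y_j|\le Ct_j$. Also $t_0\ge c$, since $M\times\{1\}$ is $\rho$-bounded.

Suppose $t_i$ is the largest of the $t$'s with indices between $i$ and $l$. Then $[(y_i,t_i),(y_l,t_l)]\le C(1+|i-l|)^2t_i/t_l$. The lower bound in (4.1) gives a fixed $\beta>0$ such that
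$$t_l\le C2^{-\beta|i-l|}t_i. \tag{4.3}$$
Given $j\le k$, let $t_i$ be the maximum over $[j,k]$. Let $l\le j$ be the least index for which $t_i$ is the maximum over $[l,k]$. Either $l=0$ or $t_{l-1}>t_i$, and in both cases $t_l\ge ct_i$. By (4.3), $i-l$ is bounded, hence so is $i-j$. A second use of (4.3) gives $t_k\le C2^{-\beta(k-j)}t_j$.

Thus $y_j$ converges to a point $\kappa x$, and $|y_j-\kappa x|\le Ct_j$. So $\gamma$ is close to a map $(x,r)\mapsto(\kappa x,t(x,r))$ for which
$$c(r/r_1)^{C}\le t(x,r)/t(x,r_1)\le C(r/r_1)^\beta\qquad(r\le r_1). \tag{4.4}$$
For $r=|x-y|$, the points $(x,r)$ and $(y,r)$ are at bounded distance. Hence $|\kappa x-\kappa y|\le Ct(x,r)$, and $\kappa$ is continuous.

The same argument for $\gamma'$ gives $\kappa'$ and $t'$. Since $\gamma'\gamma$ and $\gamma\gamma'$ are close to the identities, $\kappa'=\kappa^{-1}$ and $t'(\kappa x,t(x,r))\approx r$. If $\sigma=|\kappa x-\kappa y|\le t(x,r)$, it follows that
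$$r\le Ct'(\kappa x,\sigma)\le C(\sigma/t(x,r))^\beta r .$$
Therefore $|\kappa x-\kappa y|\approx t(x,|x-y|)$. With (4.4) this gives (2.1) and $t\approx\tau$. The map $\kappa$ is unique because $\gamma(x,r)\to(\kappa x,0)$ as $r\to0$. The bi-Lipschitz criterion follows from (4.2).

For (c), the balls $B(x_\lambda,r_\lambda/2)$, $\lambda\in X_j$, are disjoint, and each contains two base points of $X_{j+1}$. This gives injections $\iota_1,\iota_2\colon X\to X$ that are close to the identity and have disjoint ranges. By composing them one gets any finite number of such injections, and likewise on $X'$.

A coarse equivalence $\gamma\colon X\to X'$ has fibres of bounded size $m$. Number each fibre, and send its $i$-th point $\lambda$ to the image of $\gamma\lambda$ under the $i$-th of $m$ such injections. The result is an injection close to $\gamma$. There is similarly an injection close to $\gamma'$. The Cantor–Bernstein bijection agrees at each point with the first injection or with the inverse of the second, so it is close to $\gamma$. ∎

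A bijection $\pi\colon X\to X'$ close to $\hat\kappa$ will be called a *lift* of $\kappa$.

**Remark 4.2.** The injections $\iota_1,\iota_2$ define isometries in $\tilde\Psi^0(M)$ with orthogonal ranges. Hence $\tilde\Psi^0(M)$ has no non-zero homomorphism into a commutative algebra. In particular, no principal symbol map is available for the study of isomorphisms.

## 5. Isomorphisms and $L_p$-theory

Isomorphisms are complex linear and multiplicative bijections. Write $c_\lambda$ for the coefficient functionals of the basis in use, $v\otimes c_\lambda$ for the operator $u\mapsto c_\lambda(u)v$, and $e_{\mu\lambda}$ for the matrix units. The first step is a classical argument of Eidelheit [15].

**Lemma 5.1.** *Let $\mathcal A$ be $\tilde\Psi^0(M)$ acting on $V=C^\infty(M)$, or $\mathfrak A(E)$ acting on $V=E$. Let $\mathcal A'$ be of the same kind on $M'$. Every isomorphism $\Phi\colon\mathcal A\to\mathcal A'$ is continuous. It has the form $\Phi(A)=TAT^{-1}$ for a topological isomorphism $T\colon V\to V'$, which is unique up to a scalar.*

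*Proof.* The identity
$$\Phi(A)_{\mu\nu}\,\Phi^{-1}(e_{\mu\nu})=\Phi^{-1}(e_{\mu\mu})\,A\,\Phi^{-1}(e_{\nu\nu})$$
shows that each entry of $\Phi(A)$ depends continuously on $A$. So $\Phi$ is continuous by the closed graph theorem.

Take $v'\ne0$ in the range of the idempotent $\Phi(e_{oo})$ and put $Tv=\Phi(v\otimes c_o)v'$. Then $T$ is continuous and non-zero, and $TA=\Phi(A)T$. Define $S$ in the same way from $\Phi^{-1}$.

Since $\mathcal A$ contains every $v\otimes c_\lambda$, it has no non-trivial invariant linear subspace, and only scalars commute with it. The same holds for $\mathcal A'$. Hence $T$ and $S$ are bijective, $ST$ is a non-zero scalar, and $T$ is unique up to a scalar. ∎

From now on $S=T^{-1}$.

### 5.1. The self-adjoint subclass

A weight $w\colon X\to\,]0,\infty[$ is *admissible* if $w_\lambda/w_\mu\le C[\lambda,\mu]^C$. It is identified with the diagonal operator $\psi_\lambda\mapsto w_\lambda\psi_\lambda$. Examples are the powers of $r_\lambda$ and of $\omega_\lambda(x_0)$, which give the 2-microlocal weights. Let $\mathcal W$ be the group of admissible weights modulo those with $w\approx1$.

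For a lift $\pi$, let $U_\pi$ be the unitary operator given by $U_\pi\psi_\lambda=\psi'_{\pi\lambda}$.

**Theorem 5.2.** *The isomorphisms $\Phi\colon\tilde\Psi^0(M)\to\tilde\Psi^0(M')$ are precisely the conjugations by the operators*
$$T=A_0\,U_\pi\,w, \tag{5.1}$$
*where $A_0$ is invertible in $\tilde\Psi^0(M')$, $w$ is admissible, and $\pi$ is a lift of a quasiconformal map $\kappa\colon M\to M'$. Moreover:*

(i) *$\kappa$ and the class of $w$ in $\mathcal W$ are determined by $\Phi$, and $\operatorname{Out}\tilde\Psi^0(M)\cong\mathcal W\rtimes\operatorname{QC}(M)$.*

(ii) *$\operatorname{sing\,supp}Tu=\kappa(\operatorname{sing\,supp}u)$ for every distribution $u$.*

(iii) *The order preserving isomorphisms $\tilde\Psi^\infty(M)\to\tilde\Psi^\infty(M')$ are precisely the conjugations by the operators (5.1) with $\kappa$ bi-Lipschitz.*

*Proof.* By (4.1), each operator (5.1) is an isomorphism $C^\infty(M)\to C^\infty(M')$, and conjugation by it preserves (3.7) for $d=0$ in both directions.

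Conversely, let $\Phi$ be given and take $T$ from Lemma 5.1. The product $T_{\mu\lambda}S_{\lambda_1\mu_1}$ is the $(\mu,\mu_1)$-entry of $\Phi(e_{\lambda\lambda_1})$. It is also the $(\lambda_1,\lambda)$-entry of $\Phi^{-1}(e_{\mu_1\mu})$. By continuity of $\Phi$ and $\Phi^{-1}$, for every $N$ there is $C$ such that
$$|T_{\mu\lambda}S_{\lambda_1\mu_1}|\le C[\lambda,\lambda_1]^C[\mu,\mu_1]^{-N},\qquad |T_{\mu\lambda}S_{\lambda_1\mu_1}|\le C[\mu,\mu_1]^C[\lambda,\lambda_1]^{-N}. \tag{5.2}$$

Put $w_\lambda=\max_\mu|T_{\mu\lambda}|$, and let the maximum be attained at $\mu=\gamma\lambda$. The first estimate with $\lambda_1=\lambda$ gives
$$|S_{\lambda\mu}|\le C_Nw_\lambda^{-1}[\mu,\gamma\lambda]^{-N}. \tag{5.3}$$
Now $1=\sum_\mu S_{\lambda\mu}T_{\mu\lambda}\le w_\lambda\sum_\mu|S_{\lambda\mu}|$. By (5.3) and (3.6), there is therefore a map $\gamma_1$ close to $\gamma$ with $|S_{\lambda,\gamma_1\lambda}|\ge c/w_\lambda$. Inserting this in (5.2) gives
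$$|T_{\mu\lambda}|\le C_Nw_\lambda[\mu,\gamma\lambda]^{-N}. \tag{5.4}$$

Next take $\mu=\gamma\lambda$, $\mu_1=\gamma_1\lambda_1$ and $N=1$ in (5.2). This yields
$$\frac{w_\lambda}{w_{\lambda_1}}[\gamma\lambda,\gamma\lambda_1]\le C[\lambda,\lambda_1]^C,\qquad \frac{w_\lambda}{w_{\lambda_1}}[\lambda,\lambda_1]\le C[\gamma\lambda,\gamma\lambda_1]^C .$$
So $w$ is admissible. Ordering the two points so that $w_\lambda\ge w_{\lambda_1}$ shows that $\gamma$ satisfies (4.1). In particular $\gamma$ has fibres of bounded size.

Finally, for each $\mu$,
$$1=\sum_\lambda T_{\mu\lambda}S_{\lambda\mu}\le C_N\sum_\lambda[\mu,\gamma\lambda]^{-N}.$$
By (3.6), $\mu$ is at bounded distance from $\gamma(X)$. Thus $\gamma$ is a coarse equivalence. By Proposition 4.1 it is close to a lift $\pi$ of a quasiconformal map $\kappa$. Estimates (5.4) and (5.3) say that $T(U_\pi w)^{-1}$ and its inverse satisfy (3.7) with $d=0$. This proves (5.1).

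(i) The operator $U_{\pi_1}w_1(U_{\pi_2}w_2)^{-1}$ has the entry $w_{1,\lambda}/w_{2,\lambda}$ at $(\pi_1\lambda,\pi_2\lambda)$, and no other non-zero entries. It is invertible in $\tilde\Psi^0(M')$ exactly when $w_1\approx w_2$ and $\pi_1$ is close to $\pi_2$. This gives uniqueness. By Proposition 4.1(a), $\kappa\mapsto U_\pi$ induces a homomorphism into the outer automorphism group, whence the semidirect product.

(ii) The coefficients of $u$ are polynomially bounded. By (3.3) and the decay of bumps, $u$ is smooth near $x$ if and only if they are $O(r_\lambda^N)$, for all $N$, when $x_\lambda$ lies in some neighbourhood of $x$. This property is preserved by $w^{\pm1}$ and $A_0^{\pm1}$. The operator $U_\pi$ moves it from $x$ to $\kappa x$, because $|x_{\pi\lambda}-\kappa x_\lambda|\le Cr_{\pi\lambda}$ and $r_{\pi\lambda}$ lies between two positive powers of $r_\lambda$, up to constants.

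(iii) If $\kappa$ is bi-Lipschitz, then $r_{\pi\lambda}\approx r_\lambda$, and (3.7) is preserved for every $d$. Conversely, an order preserving $\Phi$ restricts to an isomorphism in order zero, which is implemented by an operator (5.1). Since $A(v\otimes c_o)=(Av)\otimes c_o$, the formula for $T$ in Lemma 5.1 gives $\Phi(A)T=TA$ for all $A\in\tilde\Psi^\infty$. Apply this to the diagonal operators $r_\lambda^{\mp1}$, which have order $\pm1$. It follows that $r_{\pi\lambda}\approx r_\lambda$, so $\kappa$ is bi-Lipschitz. ∎

### 5.2. The algebras on Besov and Lizorkin–Triebel spaces

Let $E$ and $E'$ be spaces over $M$ and $M'$ with indices $(s,p,q)$ and $(s',p',q')$. For a lift $\pi$ of $\kappa$, define $W_\pi e_\lambda=e'_{\pi\lambda}$.

**Proposition 5.3.** *$W_\pi$ is an isomorphism $E\to E'$ if and only if $p=p'$, $q=q'$ and one of the following holds:*

(i) *both spaces are of Lizorkin–Triebel type;*

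(ii) *both spaces are of Besov type and $\kappa$ is bi-Lipschitz.*

*Proof.* In case (i), let $u=\sum c_\lambda e_\lambda$ and, with $\delta$ from (2.2),
$$G_\lambda=\{\,x\in B_\lambda\mid J_\kappa(x)\le|\kappa B_\lambda|/(\delta|B_\lambda|)\,\}.$$
Chebyshev's inequality gives $|B_\lambda\setminus G_\lambda|\le\delta|B_\lambda|$, so $|\kappa G_\lambda|\ge|\kappa B_\lambda|/2$. By (2.1), $\kappa B_\lambda$ lies in a fixed dilate of $B_{\pi\lambda}$ and has comparable volume. Hence (F2) and a change of variables give
$$\|W_\pi u\|^p\le C\int_M\Big(\sum_\lambda|c_\lambda|^q\Big(\frac{J_\kappa}{|\kappa B_\lambda|}\Big)^{q/p}1_{G_\lambda}\Big)^{p/q}dx\le C\delta^{-1}\|u\|^p .$$
The same argument applies to $\pi^{-1}$. In case (ii), $\pi$ changes heights by bounded factors, and the claim is clear from (F1).

Conversely, let $W_\pi$ be an isomorphism. By Minkowski's inequality, a sum of $m$ unit vectors of $E$ with disjoint sets of indices has norm between $m^{1/\max(p,q)}$ and $m^{1/\min(p,q)}$. The order $m^{1/p}$ is attained by $m$ basis vectors from one level. The order $m^{1/q}$ is attained by the normalised vectors $\sum_{\lambda\in X_j}|B_\lambda|^{1/p}e_\lambda$ for $m$ different $j$, by (F2). Hence $\{p,q\}=\{p',q'\}$.

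In a space of Lizorkin–Triebel type,
$$\Big\|\sum_{\lambda\in Y}e_\lambda\Big\|\approx(\#Y)^{1/p}\quad\text{for every finite }Y\subset X,$$
because the sum in (F1) is pointwise comparable to its largest term. In a space of Besov type both $(\#Y)^{1/p}$ and $(\#Y)^{1/q}$ occur. So the types agree, and $p=p'$ for Lizorkin–Triebel type. For Besov type, choose infinitely many indices in distinct levels whose images lie in distinct levels; this gives $q=q'$. In both cases $(p,q)=(p',q')$.

It remains to show that $\kappa$ is bi-Lipschitz for Besov type. If $m$ points of $X_j$ are mapped to distinct levels, then $m^{1/p}\approx m^{1/q}$. So $\pi X_j$ meets boundedly many levels. Since $M$ is connected, any two points of $X_j$ are joined by a chain in $X_j$ with bounded steps. Along the chain, $r_{\pi\lambda}$ changes by bounded factors. Hence there are numbers $t_j$ with $r_{\pi\lambda}\approx t_j$ on $X_j$.

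As $\pi$ is injective, $b^{jn}\approx\#X_j\le Ct_j^{-n}$. That is, $r_{\pi\lambda}\le Cr_\lambda$. The reverse inequality follows by symmetry, and Proposition 4.1(b) applies. ∎

**Theorem 5.4.** *The algebras $\mathfrak A(E)$ and $\mathfrak A(E')$ are isomorphic if and only if $p=p'$, $q=q'$ and one of the following holds:*

(i) *$E,E'$ are of Lizorkin–Triebel type, and $M,M'$ are quasiconformally homeomorphic;*

(ii) *$E,E'$ are of Besov type, and $M,M'$ are bi-Lipschitz homeomorphic.*

*The isomorphisms are precisely the conjugations by $T=A_0W_\pi$, where $A_0$ is invertible in $\mathfrak A(E')$ and $\pi$ is a lift of a quasiconformal, respectively bi-Lipschitz, map $\kappa$. The map $\kappa$ is determined by the isomorphism, and (1.3) holds.*

*Proof.* Conjugation by $W_\pi$ maps the band matrices onto the band matrices. So sufficiency follows from Proposition 5.3 and Lemma 3.3.

Let $\Phi$ be an isomorphism and take $T$ from Lemma 5.1. Matrices now refer to the normalised bases $(e_\lambda)$ and $(e'_\mu)$. Coordinate projections have norm at most 1, so matrix entries are bounded by operator norms.

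*Step 1: uniform approximation.* Let $\mathcal K_R$ be the set of band matrices of width $R$ with entries of modulus at most 1. It is norm bounded, and compact for entrywise convergence. On it, entrywise convergence implies strong convergence.

Let $\mathcal D(\varepsilon,R)$ consist of the operators that differ by at most $\varepsilon$ in norm from some band matrix of width $R$. This set is convex and symmetric. It is closed under strong limits of bounded sequences, as one sees by passing to a convergent subsequence of the band matrices. The claim is that for all $R$ and $\varepsilon$ there is $R'$ with
$$\Phi(\mathcal K_R)\subset\mathcal D(\varepsilon,R'). \tag{5.5}$$

The closed sets $\{A\in\mathcal K_R\mid TAS\in\mathcal D(\varepsilon/3,R')\}$, $R'\in\mathbb N$, cover $\mathcal K_R$. By Baire's theorem, one of them contains every matrix in $\mathcal K_R$ that has certain prescribed entries at finitely many positions. Let $A_1$ have these entries and be zero elsewhere. Any $A\in\mathcal K_R$ vanishing at those positions equals $\frac12(A_1+A)-\frac12(A_1-A)$, so it belongs to the same set. The matrices in $\mathcal K_R$ supported at those positions form a norm compact set. Increasing $R'$ therefore gives (5.5). The same statement holds for $\Phi^{-1}$.

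*Step 2: large entries.* Let $D_\sigma$ be the diagonal matrix on $E'$ with independent random signs $\sigma_\mu$. Put $H=SD_\sigma T$ and $C_0=\|S\|\|T\|$. Since $H^2=1$, one has $\|He_\lambda\|\ge1/C_0$. By Step 1 there is $R_0$ such that, for all $\lambda$ and $\sigma$,
$$\sum_{\rho(\nu,\lambda)\le R_0}|H_{\nu\lambda}|\ge\frac1{2C_0},\qquad\text{where}\quad H_{\nu\lambda}=\sum_\mu\sigma_\mu S_{\nu\mu}T_{\mu\lambda}.$$
Unimodular diagonal matrices have norm 1, so $\sum_\mu|S_{\nu\mu}T_{\mu\lambda}|\le C_0$. Consequently
$$\mathbb E|H_{\nu\lambda}|\le\Big(\sum_\mu|S_{\nu\mu}T_{\mu\lambda}|^2\Big)^{1/2}\le\Big(C_0\sup_\mu|S_{\nu\mu}T_{\mu\lambda}|\Big)^{1/2}.$$
The number of $\nu$ is bounded, and so are the entries of $S$ and $T$. Hence there is $\delta>0$ such that each $\lambda$ has points $\gamma\lambda\in X'$ and $\tilde\lambda\in X$ with
$$|T_{\gamma\lambda,\lambda}|\ge\delta,\qquad|S_{\tilde\lambda,\gamma\lambda}|\ge\delta,\qquad\rho(\tilde\lambda,\lambda)\le R_0 .$$
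Symmetrically, each $\mu\in X'$ has points $\gamma'\mu\in X$ and $\tilde\mu\in X'$ with $|S_{\gamma'\mu,\mu}|\ge\delta$, $|T_{\tilde\mu,\gamma'\mu}|\ge\delta$ and $\rho(\tilde\mu,\mu)$ bounded.

*Step 3: the coarse equivalence.* Suppose $|T_{\mu\lambda}|\ge\delta$ and $|S_{\lambda_1\mu_1}|\ge\delta$. Their product is an entry of both $\Phi(e_{\lambda\lambda_1})$ and $\Phi^{-1}(e_{\mu_1\mu})$. By Step 1 with $\varepsilon<\delta^2$, a bound on $\rho(\lambda,\lambda_1)$ gives a bound on $\rho(\mu,\mu_1)$, and conversely.

Apply this to three pairs of entries:

- $T_{\gamma\lambda,\lambda}$ and $S_{\tilde\lambda_1,\gamma\lambda_1}$ show that $\gamma$ preserves bounded distances;
- $T_{\tilde\mu,\gamma'\mu}$ and $S_{\gamma'\mu_1,\mu_1}$ show the same for $\gamma'$;
- $T_{\gamma\lambda,\lambda}$ and $S_{\gamma'\mu,\mu}$, with $\mu=\gamma\lambda$ or $\lambda=\gamma'\mu$, show that $\gamma'\gamma$ and $\gamma\gamma'$ are close to the identities.

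By Proposition 4.1, $\gamma$ is close to a lift $\pi$ of a quasiconformal map $\kappa$.

*Step 4: recovering $W_\pi$.* Now let $D_\sigma$ be the random sign matrix on $E$, and put
$$D'_\sigma=\sum_{\lambda\in X}\sigma_\lambda\,(T_{\gamma\lambda,\lambda})^{-1}e_{\pi\lambda,\gamma\lambda}.$$
These are band matrices on $E'$ of fixed width, with entries bounded by $1/\delta$. Evaluation on each $e_\lambda$ gives, as strong integrals,
$$W_\pi=\mathbb E[D'_\sigma TD_\sigma],\qquad W_\pi S=\mathbb E[D'_\sigma\Phi(D_\sigma)].$$
The first formula shows that $W_\pi$ is bounded. In the second, (5.5) puts all the integrands in one set $\mathcal D(\varepsilon,R')$, for any given $\varepsilon$. The integral is a strong limit of finite averages, so it lies in that set too. Thus $W_\pi S\in\mathfrak A(E')$.

Symmetrically, $W_\pi^{-1}$ is bounded and $W_\pi^{-1}T\in\mathfrak A(E)$. It follows that $A_0=TW_\pi^{-1}$ is invertible in $\mathfrak A(E')$. Proposition 5.3 now gives the conditions on the indices and on $\kappa$.

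Finally, the entries of an element of $\mathfrak A(E')$ tend to 0 as $\rho\to\infty$. Hence $W_{\pi_1}W_{\pi_2}^{-1}$ belongs to $\mathfrak A(E')$ exactly when $\pi_1$ is close to $\pi_2$. With Proposition 4.1 this proves the uniqueness of $\kappa$ and (1.3). ∎

Sullivan [34] proved that homeomorphic closed smooth manifolds of dimension other than 4 are bi-Lipschitz homeomorphic. Donaldson and Sullivan [13] found closed smooth 4-manifolds that are homeomorphic but not quasiconformally homeomorphic. Combined with Theorems 5.2 and 5.4, this gives the following.

**Corollary 5.5.** *Consider any one of the algebra $\tilde\Psi^0$, the filtered algebra $\tilde\Psi^\infty$, and the algebras $\mathfrak A(B^s_{p,q})$, $\mathfrak A(F^s_{p,q})$ with fixed indices. For $n\ne4$, the algebras of $M$ and $M'$ are isomorphic if and only if $M$ and $M'$ are homeomorphic. For $n=4$ there are homeomorphic $M$ and $M'$ for which none of these algebras are isomorphic.*

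### 5.3. Changes of variables

For suitable smoothness, the isomorphisms can be implemented without reference to a basis. Write $\kappa_*u=u\circ\kappa^{-1}$.

**Theorem 5.6.** *Let $E,E'$ have the same type and the same indices, with $0<s<1$. Suppose that $\kappa\colon M\to M'$ is bi-Lipschitz, or that $\kappa$ is quasiconformal and $E=F^{n/p}_{p,q}(M)$. Then $\kappa_*$ is an isomorphism $E\to E'$, and*
$$\kappa_*\,\mathfrak A(E)\,\kappa_*^{-1}=\mathfrak A(E').$$
*For $E=F^{n/p}_{p,q}(M)$, and for $E$ of Besov type, every isomorphism $\mathfrak A(E)\to\mathfrak A(E')$ is of this form up to an inner automorphism.*

*Proof.* Let $\pi$ be a lift of $\kappa$. Put $h_\lambda=r_\lambda^{n/2}\psi_\lambda$ and $Wh_\lambda=h'_{\pi\lambda}$. Since $e_\lambda=r_\lambda^{s-n/p}h_\lambda$, the assumptions imply that $W$ is $W_\pi$ times an invertible diagonal operator. Expand $\kappa_*h_\lambda=\sum_\mu k_{\mu\lambda}h'_{\pi\mu}$, where
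$$k_{\mu\lambda}=r_{\pi\mu}^{-n}\int_{M'}h_\lambda(\kappa^{-1}y)\,\overline{h'_{\pi\mu}(y)}\,dy .$$
By (4.1) and (3.1),
$$[\pi\lambda,\hat\kappa(x,r_\lambda)]\le C\omega_\lambda(x)^C. \tag{5.6}$$
So $\omega_{\pi\lambda}(\kappa x)\le C\omega_\lambda(x)^C$, and symmetrically. Rapid decay in one of these weights is therefore rapid decay in the other. The pairs $(\mu,\lambda)$ are split into three classes.

*(a) $r_{\pi\lambda}\le r_{\pi\mu}$.* The size estimates alone give
$$|k_{\mu\lambda}|\le C_N(r_{\pi\lambda}/r_{\pi\mu})^n\,\omega_{\pi\mu}(x_{\pi\lambda})^{-N}.$$
The matrix $A'$ with the entries $(r_{\pi\mu}/r_{\pi\lambda})^{n/2}k_{\mu\lambda}$ at $(\pi\mu,\pi\lambda)$ thus satisfies (3.9) on $M'$ with $\varepsilon=s$.

*(b) $r_{\pi\lambda}>r_{\pi\mu}$ and $r_\mu\le r_\lambda$.* The mean value theorem gives
$$|h_\lambda(x)-h_\lambda(x_\mu)|\le C_N(r_\mu/r_\lambda)\,\omega_\mu(x)^{N+1}\omega_\lambda(x_\mu)^{-N}.$$
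Since $\int h'_{\pi\mu}=0$, it follows that
$$|k_{\mu\lambda}|\le C_N(r_\mu/r_\lambda)\,\omega_\lambda(x_\mu)^{-N}.$$
If the integral does not vanish, then $r_\mu\approx1\approx r_\lambda$, and the size estimates give the same bound.

*(c) $r_{\pi\lambda}>r_{\pi\mu}$ and $r_\lambda<r_\mu$.* For every $x$, (5.6) and (4.2) give
$$1\le\frac{r_{\pi\lambda}}{r_{\pi\mu}}\le C(\omega_\lambda(x)\omega_\mu(x))^C\Big(\frac{r_\lambda}{r_\mu}\Big)^\alpha .$$
Hence
$$[\lambda,\mu]\le\omega_\lambda(x)^2\,(r_\mu/r_\lambda)\,\omega_\mu(x)^2\le C(\omega_\lambda(x)\omega_\mu(x))^C,$$
and so $|k_{\mu\lambda}|\le C_N[\lambda,\mu]^{-N}$.

The matrix $A$ with the entries $(r_\mu/r_\lambda)^{n/2}k_{\mu\lambda}$ from classes (b) and (c) therefore satisfies (3.9) on $M$ with $\varepsilon=1-s$. On finite sums of basis vectors, $\kappa_*=A'W+WA$. This extends to $E$, because convergent sequences in $E$ have almost everywhere convergent subsequences and $\kappa^{\pm1}$ preserve null sets.

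By Lemma 3.3, $\kappa_*W_\pi^{-1}\in\mathfrak A(E')$. The same argument for $\kappa^{-1}$ shows that this element is invertible in $\mathfrak A(E')$. All claims now follow from Theorem 5.4. ∎

In particular, the algebra generated by the type 1,1-operators of order zero on $H^{n/p}_p(M)$, $p>n$, depends only on the quasiconformal structure of $M$.

### 5.4. The Euclidean case

On $\mathbb R^n$, let $\Psi^d=\operatorname{OP}(S^d_{1,1})$ and $\tilde\Psi^d=\operatorname{OP}(\tilde S^d_{1,1})$ be the global classes of [24], acting on the Schwartz space $\mathcal S$. The uniformity of the symbol estimates fixes a unit of length. Accordingly, let $\operatorname{QC}_1$ be the group of quasiconformal maps of $\mathbb R^n$ such that $|\kappa x-\kappa y|\approx1$ when $|x-y|=1$.

**Theorem 5.7.** *Theorems 5.2, 5.4 and 5.6 hold for $M=M'=\mathbb R^n$, $n\ge2$, if the quasiconformal maps are taken in $\operatorname{QC}_1$ and the distributions are temperate.*

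*Proof.* Use Meyer's inhomogeneous wavelet basis, indexed by $X_0=\mathbb Z^n\times\{1\}$ and $X_j=(2^{-j}\mathbb Z^n\setminus2^{1-j}\mathbb Z^n)\times\{2^{-j}\}$. Sections 3.3 and 3.4 then apply with $\chi=\chi_1=1$ and with $\mathcal S$ in place of $C^\infty$. Three small changes are needed elsewhere:

- In $\hat\kappa$, replace $\tau$ by $\min(1,\tau)$.
- In Proposition 4.1(c), descend a fixed number of levels instead of one.
- In Proposition 5.3, form the test vectors and count the points over the unit ball only.

The map $\hat\kappa$ satisfies (4.1), by the chain argument in the full upper half-space.

The one new issue is Proposition 4.1(b). For a general coarse equivalence, chains in $\hat M=\mathbb R^n\times\,]0,1]$ only give
$$\rho(\gamma\lambda,\gamma\mu)\le C(\rho(\lambda,\mu)+|x_\lambda-x_\mu|+1), \tag{5.7}$$
and the bound $t_0\ge c$ has to be proved.

Convex hulls of sets of bounded $\rho$-diameter have bounded $\rho$-diameter. Using a partition of unity, one may therefore take $\gamma$ and $\gamma'$ continuous. Let $\gamma(x,1)=\mu=(y,t)$. For some $R$ independent of $x$, the fibre $\gamma^{-1}(\mu)$ lies in
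$$Q=\{\,(z,r)\in\hat M\mid|z-x|\le R,\ r\ge1/R\,\}.$$
The set $\hat M\setminus Q$ is contractible: push it vertically down into the slab $r\le1/(2R)$.

Let $\Sigma$ be the boundary of the cylinder $|z-y|\le R_1t$, $t/R_1\le r\le R_1t$. Its points have distance at least $\log R_1$ from $\mu$. Suppose $R_1t\le1$, so that $\Sigma\subset\hat M$. If $R_1$ is a large enough constant, then $\gamma'(\Sigma)$ misses $Q$, and the segments from $\nu\in\Sigma$ to $\gamma\gamma'\nu$ miss $\mu$. The first fact makes $\gamma\gamma'|_\Sigma$ null-homotopic in $\mathbb R^{n+1}\setminus\{\mu\}$. The second gives it degree one around $\mu$. This contradiction shows that $t>1/R_1$. The same holds for $\gamma'$.

Now let $(y_j,t_j)=\gamma(x,2^{-j})$. The points $\gamma'(y_j,t_j)$ and $\gamma'(y_j,1)$ have heights comparable to $2^{-j}$ and 1. By (5.7) for $\gamma'$, it follows that $t_j\le C2^{-cj}$. So the $y_j$ stay at bounded distance from $y_0$. Then (5.7) for $\gamma'$ gives the lower bound in (4.1) along this sequence.

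The rest of the proof of Proposition 4.1(b) applies. It yields a homeomorphism $\kappa$ with $|\kappa x-\kappa y|\approx t(x,|x-y|)$ for $|x-y|\le1$. Thus $\kappa$ has bounded linear dilatation, so it is quasiconformal, and it lies in $\operatorname{QC}_1$. The remaining arguments in Section 5 are unchanged. ∎

**Remark 5.8.** By Lemma 3.3, $\mathfrak A(H^s_2(M))$ is isomorphic to the uniform Roe algebra of $X$. The rigidity theory of such algebras was begun by Špakula and Willett [33], and the coarse geometric part of the proof of Theorem 5.4 is taken from that theory:

- Step 1 is the Baire argument of Braga and Farah [8].
- Step 2 is a probabilistic form of the key lemma of Baudier et al. [3]. That paper and [7] also treat Banach spaces with bases.
- For the $C^*$-algebras, bijective rigidity and outer automorphisms are treated in [9, 35, 37], and random diagonal unitaries appear in [37].

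The contribution here is the description of the isomorphisms of the type 1,1 calculus itself. This includes the non-closed algebra $\tilde\Psi^0$ with its additional weights, and the different geometries detected by the two scales of function spaces.

**Remark 5.9.** The boundedness of $\kappa_*$ in Theorem 5.6 is known; for the quasiconformal case see Koskela, Yang and Zhou [26]. Koch, Koskela, Saksman and Soto [25] showed that a homeomorphism acting on a scale invariant Besov space with $p\neq q$, $1<q<\infty$, is bi-Lipschitz. The comparison of $\ell_p$ and $\ell_q$ in Proposition 5.3 is their idea. These results start from a given homeomorphism, whereas Theorem 5.4 produces one from an abstract isomorphism. A commutative precedent for (1.2) is the Royden algebra [11].

**Remark 5.10.** For bi-Lipschitz $\kappa$, the unitary operator $U_\pi$ is an isomorphism on all the spaces $E$ simultaneously, for every real $s$. It conjugates $\tilde\Psi^d(M)$ exactly onto $\tilde\Psi^d(M')$ for every $d$. It can be viewed as an invertible substitute for Alinhac's paracomposition [1], which was constructed for diffeomorphisms of class $C^{1+\varepsilon}$. The spaces with $p$ or $q$ outside $[1,\infty[$ are not covered by Theorem 5.4, whose proof uses convexity and the basis property.
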